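\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Cluster configuration spaces of type $D$]{On the cohomology and the point count of the cluster configuration space of type $D$}
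\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{cluster configuration space, $Y$-system, toric arrangement, Shi arrangement, scattering equations}
\subjclass[2020]{13F60, 52C35, 14N20}

\begin{abstract}
Let $\M_{D_n}$ be the cluster configuration space of type $D_n$. We determine, for every $n$, its number of points over every finite field, its integral cohomology groups, and the number of independent $\dlog$ forms in each degree. This solves problems studied numerically by Arkani-Hamed, He and Lam and by He, Wang, Zhang and Zhao. The cohomology is torsion free and pure, and the $\dlog$ forms span exactly its Galois invariant part. As an application, we obtain a formula for the number of solutions of the scattering equations of type $D_n$, and show that this number is asymptotic to $n^n/4$. We also show that type $A$ is the only simply laced type in which the $\dlog$ forms generate the cohomology.
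\end{abstract}
\maketitle

\section{Introduction}

Let $\Phi$ be a Dynkin diagram of rank $n$. The cluster algebra of type $\Phi$ has finitely many cluster variables, and each pair $\omega,\gamma$ of them has a compatibility degree $(\omega\|\gamma)\geq 0$ \cite{FZ03}. The \emph{cluster configuration space} $\M_\Phi$ is the variety of nonzero solutions of the equations
\begin{equation}\label{eq:u}
u_\gamma+\prod_{\omega}u_\omega^{(\omega\|\gamma)}=1,
\end{equation}
with one unknown and one equation for each cluster variable \cite{AHL21}. It is a smooth affine variety of dimension $n$. In type $A_n$ it is the moduli space $\M_{0,n+3}$, and the $u_\gamma$ are cross ratios.

The interest in the topology of $\M_\Phi$ comes largely from scattering amplitudes. Cluster string integrals are integrals over $\M_\Phi$ of the function $\prod u_\gamma^{s_\gamma}$. The critical points of this function are the solutions of the \emph{scattering equations}, and their number is the signed Euler characteristic of $\M_\Phi$. In type $D$, the forms $\dlog u_\gamma$ also occur as the symbol letters of Feynman integrals \cite{CHP21}, and one wants to know how many of their wedge products are independent \cite{HWZZ23}.

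Arkani-Hamed, He and Lam settled the types $A_n$, $B_n$ and $C_n$. In these types the number of points over $\F_q$ is a polynomial in $q$, and the signed Euler characteristics are $n!$, $n^n$ and $2^{n-1}n!$ \cite[\S7]{AHL21}. For $D_4$ and $D_5$ their experiments suggested quasi-polynomials instead. He, Wang, Zhang and Zhao \cite{HWZZ23} introduced coordinates on $\M_{D_n}$ which allowed them to count points over many prime fields for $n\leq 10$. They conjectured the point counts, Betti numbers and Euler characteristics in this range, and the numbers of independent $2$-forms and $3$-forms for all $n$. As far as we know, these conjectures have not been proved, and no formula for the point count in general rank has been proposed.

Our aim is to solve these problems for all $n$. The starting point is a function $\lambda$ on $\M_{D_n}$, the ratio of the $Y$-variables at the two forked ends of the diagram. The fibre $\lambda=1$ is the complement of the Shi arrangement, and the rest of $\M_{D_n}$ is the complement of a toric arrangement. Our coordinates are a renormalisation of those in \cite{HWZZ23}, and the use of cross ratios to solve $Y$-systems goes back to \cite{Vol07}. The Shi arrangement already appears in \cite{AHL21}, in type $B$. To count points in the fibres of $\lambda$ we use Athanasiadis' method of placing labels on a circle \cite{Ath96}.

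The answers are expressed through the polynomials
\begin{equation}\label{eq:E}
F_d(x):=\sum_{k=0}^{d-1}d(d-k)^{k-1}\frac{x^k}{k!},\qquad
E_{n,d}(s):=\frac{n!}{s}\,[x^n]F_d(x)^{s/d}-(s-n)^{n-1},
\end{equation}
where $d\geq2$. One has $E_{n,d}=0$ for $d\geq n$. Let $\varphi$ be Euler's function. We prove in Theorem~\ref{thm:count} that for a field $\F_q$ of characteristic $p\geq n$,
\[
|\M_{D_n}(\F_q)|=(q-n)^{n-1}+(q-2)(q-n-1)^{n-1}+\sum_{2\leq d\,\mid\, q-1}\varphi(d)E_{n,d}(q-1).
\]
In smaller characteristic there is one further term. Theorem~\ref{thm:coh} shows that the cohomology is torsion free and pure. The Betti numbers are, up to sign, the coefficients of the polynomial obtained by summing over all $d\geq 2$.

The $\dlog$ forms require a further idea. We show that a relation in the Orlik--Solomon algebra of a layer of the toric arrangement shortens any cycle which winds more than once. It follows that the $\dlog$ forms span precisely the Galois invariant cohomology, and that their number is obtained by replacing each $\varphi(d)$ by $1$ (Theorem~\ref{thm:dlog}). Thus they span $H^k$, for $k\leq n$, if and only if $k\leq3$.

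As an application, we count the solutions of the scattering equations and prove that their number is asymptotic to $n^n/4$ (Theorems~\ref{thm:euler} and~\ref{thm:asym}). We also count the real components of $\M_{D_n}$, and show that $\M_{D_n}$ is not aspherical for $n\geq6$. In types $E_6$, $E_7$ and $E_8$ we prove that the $\dlog$ forms do not generate the cohomology, but we do not compute the Betti numbers.

The sections are arranged as follows. Section~\ref{sec:pre} collects the results that we quote. The model of $\M_{D_n}$ is constructed in Section~\ref{sec:model}, and points are counted in Section~\ref{sec:count}. The cohomology is computed in Section~\ref{sec:coh}, and the algebra of $\dlog$ forms in Section~\ref{sec:dlog}. Section~\ref{sec:app} treats the scattering equations, and Section~\ref{sec:typeA} the comparison with type $A$. Values in low rank are listed in Appendix~\ref{sec:tab}.

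\section{Preliminaries}\label{sec:pre}

Throughout $n\geq3$ and $[n]:=\{1,\dots,n\}$. Cohomology is that of the complex points, with rational coefficients unless we say otherwise. For a unit $f$ we write $\dlog f$ also for the class of $\frac{1}{2\pi i}\frac{df}{f}$.

\subsection{The $Y$-system of type $D$}
The substitution $y_\gamma=u_\gamma/(1-u_\gamma)$ identifies $\M_\Phi$ with the variety of solutions of the $Y$-system of type $\Phi$ whose entries all differ from $0$ and $-1$; see \cite{AHL21} and \cite[\S2]{HWZZ23}.

In type $D_n$ the unknowns are $y_{i,j}$ and $y_i^{\pm}$, where $i,j\in\Z$ and $2\leq j-i\leq n-1$. They are unchanged when all indices are shifted by $n$. The equations are
\begin{equation}\label{eq:Y}
y_{i,j}\,y_{i+1,j+1}=(1+y_{i+1,j})(1+y_{i,j+1}),\qquad y_i^{\pm}\,y_{i+1}^{\mp}=1+y_{i+1,i+n},
\end{equation}
with the conventions $y_{i,i+1}:=0$ and $1+y_{i,i+n}:=(1+y_i^+)(1+y_i^-)$. We regard $\M_{D_n}$ as the scheme over $\Z$ defined by \eqref{eq:Y}, with every $y$ and every $1+y$ inverted.

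\subsection{Toric arrangements}\label{sec:toric}
Let $\{\chi_e\}$ be a finite set of primitive, pairwise non-proportional characters of a complex torus $T$. Put $H_e:=\{\chi_e=1\}$ and $H_S:=\bigcap_{e\in S}H_e$, and let $U:=T-\bigcup_e H_e$. A \emph{layer} is a connected component $L$ of some $H_S$. Its M\"obius number is
\begin{equation}\label{eq:mu}
\mu(L)=\sum_{S:\ L\text{ is a component of }H_S}(-1)^{|S|}.
\end{equation}

Near a general point of $L$, the hypersurfaces containing $L$ form a central hyperplane arrangement. Let $O_L$ be the top degree part of its Orlik--Solomon algebra. Then $\dim O_L=(-1)^{\codim L}\mu(L)>0$. The space $O_L$ is spanned by the monomials $\theta_S$, where $S$ is a basis of the local arrangement. It suffices to use the bases containing any one fixed hyperplane. A dependent set $C$ gives the relations $\theta_C=0$ and $\sum_{f\in C}\pm\theta_{C-f}=0$. We refer to \cite{OT92} for these facts.

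\begin{theorem}[\cite{dAD15,DP05,Dup16,Loo93}]\label{thm:toric}
The groups $H^k(U;\Z)$ are torsion free, and $H^k(U)$ is pure of Hodge type $(k,k)$. The Leray spectral sequence of $U\hookrightarrow T$ degenerates at the second page, and gives a multiplicative filtration with
\begin{equation}\label{eq:gr}
\gr H^*(U)=\bigoplus_L H^*(L)\otimes O_L .
\end{equation}
\end{theorem}

Put $\omega_e:=\dlog(1-\chi_e)$ and $\omega_S:=\prod_{e\in S}\omega_e$. Near a point of $H_e$ the class $\omega_e$ is the Orlik--Solomon generator $\theta_e$, and near any other point it is zero. Hence, for $S$ independent and $\alpha\in H^*(T)$, the image of $\alpha\,\omega_S$ in \eqref{eq:gr} is
\begin{equation}\label{eq:symbol}
\sum_{L\text{ a component of }H_S}\alpha|_L\otimes\theta_S .
\end{equation}

\subsection{A gain graph}
We use the language of \cite{Zas95}. Let $\E$ be the set of triples $e=(i,j,g)$ with $1\leq i<j\leq n$ and $g\in\{0,1\}$. We view $e$ as an edge on the vertex set $[n]$, of gain $g$ from $i$ to $j$ and of gain $-g$ from $j$ to $i$. The gain of an oriented cycle is the sum of the gains along it.

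For $S\subseteq\E$, let $c(S)$ be the number of components of the graph $([n],S)$. Let $g(S)\geq0$ be the greatest common divisor of the gains of its cycles, with $g(S)=0$ if there are none. Every cycle has both an ascending and a descending edge, so
\begin{equation}\label{eq:gbound}
g(S)\leq n-1 .
\end{equation}

\section{Construction of the model}\label{sec:model}

In this section we solve the $Y$-system by quasi-periodic sequences, and then divide the resulting variety into two arrangement complements.

\subsection{Quasi-periodic sequences}
Given $a_1,\dots,a_n$ and an invertible $\lambda$, define $a_i$ for all $i\in\Z$ by $a_{i+n}=\lambda a_i$. For $i<j$ put $[i,j]:=a_{i+1}+\dots+a_j$.

\begin{definition}
Let $X$ be the open subscheme of $\mathbb{P}^{n-1}\times\mathbb{G}_m$, with coordinates $(a_1:\dots:a_n)$ and $\lambda$, on which $[i,j]\neq0$ whenever $0<j-i\leq n$.
\end{definition}

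\begin{proposition}\label{prop:model}
The formulas
\[
y_{i,j}=\frac{[i+1,j]\,[i,j+1]}{a_{i+1}a_{j+1}},\qquad y_i^+=\frac{[i+1,i+n]}{a_{i+1}},\qquad y_i^-=\frac{[i+1,i+n]}{\lambda a_{i+1}}
\]
define an isomorphism $\psi:X\to\M_{D_n}$ over $\Z$. The functions $\lambda$ and $[i,j]/a_1$, for $0<j-i\leq n$, are Laurent monomials in the $y$ and the $1+y$.
\end{proposition}

\begin{proof}
The identity $B(A+B+C)+AC=(A+B)(B+C)$ gives the first of the formulas
\[
1+y_{i,j}=\frac{[i,j]\,[i+1,j+1]}{a_{i+1}a_{j+1}},\qquad 1+y_i^+=\frac{[i,i+n]}{a_{i+1}},\qquad 1+y_i^-=\frac{[i+1,i+n+1]}{\lambda a_{i+1}},
\]
and the other two are immediate. The first formula also holds for $j-i=1$ and $j-i=n$, by our conventions. Substitution now verifies \eqref{eq:Y}. All the $y$ and $1+y$ are units on $X$, so $\psi$ is a morphism.

Call the $n$ unknowns with first index $i$ the $i$-th slice. The equations \eqref{eq:Y} express each slice in terms of the previous one, and require division only by earlier entries. Let $\M'$ be the open subscheme of the torus of $0$-th slices on which $n$ steps of this recursion never produce $0$ or $-1$. Then $\M_{D_n}$ is the closed subscheme of $\M'$ on which the $n$-th slice equals the $0$-th.

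Put $r_j:=[0,j]/[1,j]$ for $2\leq j\leq n$. On $X$ we have
\[
\lambda=\frac{y_0^+}{y_0^-},\qquad r_n=1+\frac1{y_0^+},\qquad \frac{r_j}{r_{j+1}}=1+\frac1{y_{0,j}},\qquad \frac{[0,j]}{a_1}=\frac{r_j}{r_j-1}.
\]
So the $0$-th slice generates the function field of $X$, and $X\to\M'$ is birational. As $\M'$ is integral and the map factors through $\M_{D_n}$, we get $\M_{D_n}=\M'$.

In the common function field,
\[
\frac{a_{i+1}}{a_i}=\lambda\,\frac{1+y_{i-1}^-}{1+y_i^+}.
\]
Hence $\lambda$ and all $a_i/a_1$ are monomials in the $y$ and $1+y$. The formulas for $1+y_i^+$ and $y_i^+$ give the same for $[i,j]/a_1$ when $j-i$ is $n$ or $n-1$. The formula for $y_{i,j}$ then gives it for all shorter intervals, by descending induction. Thus all these functions are units on $\M_{D_n}$, and the birational inverse of $\psi$ is a morphism to $X$.
\end{proof}

From now on we identify $\M_{D_n}$ with $X$.

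\subsection{The two pieces}
Let $Z\subset X$ be the smooth divisor $\lambda=1$, and let $U:=X-Z$. Let $T$ be the $n$-dimensional torus with coordinates $(z_1:\dots:z_n)$ and $\lambda$. For $e=(i,j,g)\in\E$ put $\chi_e:=z_jz_i^{-1}\lambda^{-g}$. We adjoin one more index $e_0$, with $\chi_{e_0}:=\lambda$, and write $\omega_0:=\omega_{e_0}$.

\begin{lemma}\label{lem:pieces}
\begin{enumerate}
\item $Z$ is the complement of the Shi arrangement $x_j-x_i=g$, $(i,j,g)\in\E$, in affine $n$-space modulo translations.
\item $U$ is the complement in $T$ of the hypersurfaces $\chi_e=1$, $e\in\E\cup\{e_0\}$.
\item Every character of $T$ extends to a unit on $X$ which equals $1$ on $Z$. For $e=(i,j,g)$, the function $f_e:=(1-\chi_e)/(1-\lambda)$ extends to a unit on $X$ which equals $x_j-x_i-g$ on $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Up to powers of $\lambda$, the conditions defining $X$ say that $[i,i+n]$ is nonzero for $i\in[n]$, and that $[i,j]$ and $[j,i+n]$ are nonzero for $1\leq i<j\leq n$.

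On $Z$ all the $[i,i+n]$ are equal, and we scale them to $1$. With $x_j-x_i:=[i,j]$ we have $[j,i+n]=1-(x_j-x_i)$. This proves (1).

On $U$ put $z_i:=[i,i+n]/(\lambda-1)$. Then $z_i-z_{i-1}=a_i$ and $z_{i+n}=\lambda z_i$. Hence $[i,j]=z_j-z_i$ and $[j,i+n]=\lambda z_i-z_j$, which proves (2).

Finally $z_j/z_i=[j,j+n]/[i,i+n]$. The function $f_e$ equals $[i,j]/[i,i+n]$ if $g=0$, and $-[j,i+n]/(\lambda[i,i+n])$ if $g=1$. This proves (3).
\end{proof}

We extend $c$ and $g$ to subsets containing $e_0$ by treating $e_0$ as a loop of gain $1$. Solving the equations of $S$ along a spanning forest shows that
\begin{equation}\label{eq:HS}
H_S\cong\{\lambda\in\C^*\mid\lambda^{g(S)}=1\}\times(\C^*)^{c(S)-1}.
\end{equation}
We say that a layer has \emph{order} $d\geq1$ if $\lambda$ is a primitive $d$-th root of unity on it, and order $0$ if $\lambda$ is not constant on it.

\section{Counting points}\label{sec:count}

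\subsection{The fibres of $\lambda$}
For $d\geq0$ define
\[
C_{n,d}(s):=\sum_{S\subseteq\E,\ d\,\mid\,g(S)}(-1)^{|S|}s^{c(S)-1}.
\]
For $d=0$ the condition means $g(S)=0$.

\begin{lemma}\label{lem:colour}
Let $G$ be an abelian group of order $s$, and let $\gamma\in G$ have order $d\geq2$. There are $s\,C_{n,d}(s)$ maps $z:[n]\to G$ such that $z_j\notin\{z_i,\gamma z_i\}$ for all $i<j$. Moreover
\[
C_{n,0}(s)=(s-n)^{n-1},\qquad C_{n,d}(s)=(s-n)^{n-1}+E_{n,d}(s),
\]
and $E_{n,d}=0$ for $d\geq n$.
\end{lemma}

\begin{proof}
The equations $z_j=\gamma^gz_i$, $(i,j,g)\in S$, have $s^{c(S)}$ solutions if $d\mid g(S)$, and none otherwise. The first claim follows by inclusion and exclusion.

We count the same maps in a second way. Each coset of $\langle\gamma\rangle$ is an oriented circle with $d$ sites. We must place the labels on distinct sites, so that labels on consecutive sites decrease.

A full circle is impossible. So suppose that $k<d$ given labels are placed on one circle, and mark one of the $d-k$ empty sites. There are $d$ positions for the mark. Reading from the mark, we see $d-k$ decreasing runs, possibly empty, and the labels can be distributed among them in $(d-k)^k$ ways. Hence there are $d(d-k)^{k-1}$ placements.

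Different cosets do not interact, so $s\,C_{n,d}(s)=n![x^n]F_d(x)^{s/d}$. This holds for all multiples $s$ of $d$, and therefore identically.

By \eqref{eq:gbound}, $C_{n,d}=C_{n,0}$ for $d\geq n$. Taking $s=d>n$ gives $C_{n,0}(d)=(d-n)^{n-1}$ for infinitely many $d$. The remaining claims follow from \eqref{eq:E}.
\end{proof}

Let $W(x)$ be the power series with $W\exp W=x$. Lagrange inversion gives
\begin{equation}\label{eq:W}
\exp(sW)=\sum_{k\geq0}s(s-k)^{k-1}\frac{x^k}{k!}.
\end{equation}
Put $\Delta_d:=\frac1d\log F_d-W$. Then
\begin{equation}\label{eq:Delta}
E_{n,d}(s)=n!\,[x^n]\,\exp(sW)\,\frac{\exp(s\Delta_d)-1}{s}.
\end{equation}

\begin{lemma}\label{lem:lead}
For $2\leq d<n$, the leading term of $E_{n,d}(s)$ is $(-1)^{d+1}\binom{n}{d+1}s^{n-d-1}$.
\end{lemma}

\begin{proof}
By \eqref{eq:W}, the series $F_d$ and $\exp(dW)$ first differ in degree $d+1$, and
\[
\Delta_d=(-1)^{d+1}\frac{x^{d+1}}{(d+1)!}+O(x^{d+2}).
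\]
The highest power of $s$ in \eqref{eq:Delta} comes from the product of this term with $(sx)^{n-d-1}/(n-d-1)!$.
\end{proof}

\begin{theorem}\label{thm:count}
Let $\F_q$ be any finite field, and let $p$ be its characteristic. Then
\[
|\M_{D_n}(\F_q)|=(q-n)^{n-1}+E_{n,p}(q)+(q-2)(q-n-1)^{n-1}+\sum_{2\leq d\,\mid\,q-1}\varphi(d)E_{n,d}(q-1).
\]
In particular, the point count is a quasi-polynomial in $q$ with period dividing $\operatorname{lcm}(1,\dots,n-1)$. For $n\geq4$ it is not a polynomial, even if finitely many characteristics are excluded.
\end{theorem}

\begin{proof}
We combine Lemmas~\ref{lem:pieces} and~\ref{lem:colour}. Taking $G=(\F_q,+)$ and $\gamma=1$, and dividing by translations, gives $|Z(\F_q)|=C_{n,p}(q)$. Taking $G=\F_q^*$, and dividing by scalars, shows that the fibre over an element $\lambda$ of order $d\geq2$ has $C_{n,d}(q-1)$ points. There are $\varphi(d)$ such elements for each $d\mid q-1$, and $q-2$ in all. This proves the formula.

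Only $p,d<n$ contribute terms $E$, which gives the period. By Lemma~\ref{lem:lead}, the polynomials $E_{n,d}$ with $2\leq d<n$ are linearly independent. So for $n\geq4$ the residue classes $1$ and $-1$ give different polynomials, and both classes contain infinitely many primes.
\end{proof}

\begin{example}\label{ex:count}
(Types $D_3$, $D_4$, $D_5$) Since $E_{3,2}=-1$, type $D_3=A_3$ gives $(q-2)(q-3)(q-4)$, the number of points of $\M_{0,6}$. Put $\delta_d:=\varphi(d)$ if $d\mid q-1$, and $\delta_d:=0$ otherwise. For $p\geq5$ we find
\begin{align*}
|\M_{D_4}(\F_q)|&=q^4-16q^3+93q^2-231q+206+\delta_3,\\
|\M_{D_5}(\F_q)|&=q^5-25q^4+244q^3-1156q^2+2644q-2318+(5q-36)\delta_3-\delta_4 .
\end{align*}
These are the quasi-polynomials conjectured in \cite{AHL21}.
\end{example}

\subsection{The layers}
The polynomials $E_{n,d}$ have the following geometric meaning.

\begin{lemma}\label{lem:layers}
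Let $\zeta$ be a primitive $d$-th root of unity, $d\geq2$. Then
\[
\sum_{L\subseteq\{\lambda=\zeta\}}\mu(L)s^{\dim L}=E_{n,d}(s),\qquad
\sum_{L\text{ of order }0\text{ or }1}\mu(L)s^{\dim L}=(s-1)(s-n)^{n-1}.
\]
\end{lemma}

\begin{proof}
We use \eqref{eq:mu} and \eqref{eq:HS}. The first sum collects the sets $S\subseteq\E$ with $g(S)>0$ and $d\mid g(S)$, so it equals $C_{n,d}-C_{n,0}$.

The layers of order $0$ come from the sets with $g(S)=0$, and give $s\,C_{n,0}$. For the layers of order $1$, the sets without $e_0$ give $C_{n,1}-C_{n,0}$, and the sets with $e_0$ give $-C_{n,1}$. The total is $(s-1)C_{n,0}$.
\end{proof}

\begin{corollary}\label{cor:real}
The space $\M_{D_n}(\R)$ has $4(n+2)^{n-1}-(n+1)^{n-1}-2^{n-1}n!$ connected components, all contractible.
\end{corollary}

\begin{proof}
Normalise $a_1=1$, and fix the signs of $\lambda$ and of all the $[i,j]$. The resulting open set has convex fibres over the $\lambda$-line. Each of its components therefore lies over an open interval, has a continuous section, and is contractible. Hence the number of components of $X(\R)$ is $(-1)^n\chi_c(X(\R))$, where $\chi_c$ is the Euler characteristic with compact supports.

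Inclusion and exclusion gives $\chi_c(Z(\R))=C_{n,0}(-1)$. The indicator function of $U$ is $\sum_L\mu(L)\mathbf{1}_L$. A layer has real points only if its order is at most $2$, and then they form a copy of $(\R^*)^{\dim L}$. Since $\chi_c(\R^*)=-2$, Lemma~\ref{lem:layers} gives
\[
\chi_c(U(\R))=-3(-n-2)^{n-1}+E_{n,2}(-2).
\]
Finally $F_2=1+2x$, so $C_{n,2}(s)=(s-2)(s-4)\cdots(s-2n+2)$. The formula follows.
\end{proof}

\section{The cohomology groups}\label{sec:coh}

For $2\leq d<n$ define
\[
P_{n,d}(t):=(-t)^nE_{n,d}(-1-1/t).
\]
By Lemma~\ref{lem:layers}, for any primitive $d$-th root of unity $\zeta$,
\begin{equation}\label{eq:P}
P_{n,d}(t)=\sum_{L\subseteq\{\lambda=\zeta\}}\dim O_L\cdot t^{\codim L}(1+t)^{\dim L}.
\end{equation}
Together with Lemma~\ref{lem:lead}, this shows that $P_{n,d}$ has lowest term $\binom{n}{d+1}t^{d+1}$, and has positive coefficients in all degrees from $d+1$ to $n$.

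\begin{lemma}\label{lem:gysin}
For every $k$ there is an exact sequence
\[
0\longrightarrow H^k(X;\Z)\longrightarrow H^k(U;\Z)\xrightarrow{\ \Res\ }H^{k-1}(Z;\Z)\longrightarrow0 .
\]
The space $H^1(X)$ is spanned by $H^1(T)$ and the classes $\omega_e-\omega_0$, $e\in\E$.
\end{lemma}

\begin{proof}
By the Brieskorn--Orlik--Solomon theorem \cite{OT92}, the ring $H^*(Z;\Z)$ is generated by the classes $\dlog(x_j-x_i-g)$. These are the restrictions of the classes $\dlog f_e=\omega_e-\omega_0$ on $X$. So $H^*(X;\Z)\to H^*(Z;\Z)$ is surjective.

For $\beta\in H^*(X;\Z)$ we have $\Res(\omega_0\beta)=\beta|_Z$. Hence $\Res$ is surjective, and the Gysin sequence breaks into short exact sequences. The last claim follows because $H^1(U)$ is spanned by $H^1(T)$ and the $\omega_e$, $e\in\E\cup\{e_0\}$.
\end{proof}

\begin{theorem}\label{thm:coh}
The groups $H^k(\M_{D_n};\Z)$ are torsion free, and $H^k(\M_{D_n})$ is pure of Hodge type $(k,k)$. The Poincar\'e polynomial of $\M_{D_n}$ is
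\[
(1+2t)\bigl(1+(n+1)t\bigr)^{n-1}-t(1+nt)^{n-1}+\sum_{d=2}^{n-1}\varphi(d)P_{n,d}(t).
\]
\end{theorem}

\begin{proof}
The first two claims pass from $U$ to $X$ by Lemma~\ref{lem:gysin}. By \eqref{eq:gr}, the Poincar\'e polynomial of $U$ is
\[
\sum_L\dim O_L\cdot t^{\codim L}(1+t)^{\dim L}.
\]
By Lemma~\ref{lem:layers}, the layers of order $0$ and $1$ contribute $(1+2t)(1+(n+1)t)^{n-1}$. The layers of order $d\geq2$ contribute $\varphi(d)P_{n,d}(t)$.

The Shi arrangement has characteristic polynomial $C_{n,0}$, so $Z$ has Poincar\'e polynomial $(1+nt)^{n-1}$. Now apply Lemma~\ref{lem:gysin}.
\end{proof}

Only $P_{n,2}$ contributes in degrees at most $3$. Expanding, we obtain the following.

\begin{corollary}\label{cor:low}
The first Betti numbers of $\M_{D_n}$ are
\[
b_1=n^2,\qquad b_2=\frac{(n-1)(n^3-n+2)}{2},\qquad b_3=\frac{(n-1)(n-2)(n^4-3n^2+5n+3)}{6}.
\]
\end{corollary}

\section{The algebra of $\dlog$ forms}\label{sec:dlog}

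For a variety $V$, let $\A(V)$ be the subalgebra of $H^*(V)$ generated by $H^1(V)$. By \eqref{eq:u}, Proposition~\ref{prop:model} and Lemma~\ref{lem:gysin}, the classes $\dlog u_\gamma$ span $H^1(X)$. Logarithmic forms inject into cohomology \cite[3.2.14]{Del71}. So $\dim\A^k(X)$ is the number of linearly independent $k$-fold wedge products of the differential forms $\dlog u_\gamma$.

In this section we extend scalars to $\Q_\ell$. We identify $H^k$ with the \'etale cohomology over $\overline{\Q}$ with coefficients in $\Q_\ell(k)$. The group $\Gamma:=\operatorname{Gal}(\overline{\Q}/\Q)$ then acts on the cohomology rings of $X$ and $U$. It fixes $\dlog f$ for every unit $f$ defined over $\Q$, and hence fixes $\A(X)$ and $\A(U)$.

\subsection{Shortening cycles}
An independent set $S$ with $g(S)>0$ cuts out one layer for each $g(S)$-th root of unity, and the form $\omega_S$ sees all of them at once. The next lemma allows us to separate layers of different orders.

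\begin{lemma}\label{lem:short}
Let $L$ be a layer of order $d\geq0$. Then $O_L$ is spanned by the monomials $\theta_S$ for those bases $S$ which have $g(S)=d$.
\end{lemma}

\begin{proof}
If $d=0$, every basis has $g(S)=0$ by \eqref{eq:HS}. If $d=1$, we use the bases containing $e_0$.

Let $d\geq2$, and let $S$ be a basis. By \eqref{eq:HS}, $g(S)=wd$ for some $w\geq1$, and $|S|=\codim L=n-c(S)+1$. So $S$ contains exactly one cycle $C$, which we orient to have gain $wd$. We argue by induction on $w$, and may assume that $w\geq2$.

Write the vertices of $C$ in order as $v_0,v_1,\dots,v_m=v_0$. The gain accumulated from $v_0$ changes by at most $1$ at each step. It therefore equals $d$ at some vertex $v_r$ with $0<r<m$. On $L$ we have $z_{v_r}=\lambda^dz_{v_0}=z_{v_0}$. So $H_e$ contains $L$, where $e$ is the edge of gain $0$ joining $v_0$ and $v_r$.

The two arcs of $C$ between these vertices have gains $d$ and $(w-1)d$, so each has at least two edges. Hence $e\notin C$. Since $S$ has only one cycle, $e\notin S$.

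The set $S\cup\{e\}$ is dependent, and therefore
\[
\theta_S=\sum_{f\in S}\pm\,\theta_{S\cup\{e\}-f}.
\]
If $f\notin C$, the term vanishes, because $C\cup\{e\}$ has more edges than vertices and so is dependent. If $f\in C$, the only cycle of $S\cup\{e\}-f$ consists of $e$ and one of the two arcs. This set is a basis, and its cycle has gain $d$ or $(w-1)d$. The induction hypothesis applies to it.
\end{proof}

\begin{proposition}\label{prop:U}
We have $\A(U)=H^*(U)^\Gamma$. The Hilbert series of this algebra is
\[
(1+2t)\bigl(1+(n+1)t\bigr)^{n-1}+\sum_{d=2}^{n-1}P_{n,d}(t).
\]
\end{proposition}

\begin{proof}
The Leray filtration is stable under $\Gamma$. By \eqref{eq:HS}, $\Gamma$ fixes the layers of order $0$. The orbit of a layer of order $d\geq1$ has one member over each primitive $d$-th root of unity.

The spaces $H^*(L)$ and $O_L$ are spanned by products of $\dlog$ classes of functions defined over $\Q$. So $\Gamma$ acts on \eqref{eq:gr} only by permuting the layers. Consequently $(\gr H^*(U))^\Gamma$ has one copy of $H^*(L)\otimes O_L$ for each orbit. By Lemma~\ref{lem:layers} and \eqref{eq:P}, it has the stated Hilbert series. Since
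\[
\gr\A(U)\subseteq\gr\bigl(H^*(U)^\Gamma\bigr)\subseteq\bigl(\gr H^*(U)\bigr)^\Gamma,
\]
it suffices to show that $\gr\A(U)$ contains the copy attached to each orbit.

We use induction on the order $d$ of the orbit. The restriction $H^*(T)\to H^*(L)$ is surjective. By Lemma~\ref{lem:short}, the copy is therefore spanned by the elements
\begin{equation}\label{eq:orbit}
\sum_{L\text{ in the orbit}}\alpha|_L\otimes\theta_S,\qquad \alpha\in H^*(T),\quad S\text{ a basis},\quad g(S)=d .
\end{equation}

If $d\leq1$, then $H_S$ is connected, and \eqref{eq:orbit} is the image of $\alpha\,\omega_S$ by \eqref{eq:symbol}. If $d\geq2$, the image of $\alpha\,\omega_S$ is the sum of \eqref{eq:orbit} and of invariant elements supported on layers whose orders properly divide $d$. The latter lie in $\gr\A(U)$ by induction. As $\alpha\,\omega_S\in\A(U)$, the proof is complete.
\end{proof}

\subsection{Restoring the divisor}
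We now pass from $U$ to $X$.

\begin{lemma}\label{lem:res}
The map $\Res:\A(U)\to H^*(Z)$ is surjective, and its kernel is $\A(X)$.
\end{lemma}

\begin{proof}
Surjectivity was shown in the proof of Lemma~\ref{lem:gysin}. Let $\Lambda$ and $\Lambda_0$ be the exterior algebras on $H^1(U)$ and $H^1(X)$, and let $I$ be the kernel of $\Lambda\to H^*(U)$.

Let $\partial$ be the graded derivation of $\Lambda$ which vanishes on $H^1(T)$ and sends every $\omega_e$, including $\omega_0$, to $1$. Then $\Lambda=\Lambda_0\oplus\omega_0\Lambda_0$ and $\partial(\xi_0+\omega_0\xi_1)=\xi_1$. Hence $\ker\partial=\Lambda_0$, and the residue of the class of $\xi\in\Lambda$ is $(\partial\xi)|_Z$. Also, $\partial I$ is an ideal of $\Lambda_0$.

We claim that $\partial I$ contains the kernel $K$ of $\Lambda_0\to H^*(Z)$. The cone over the Shi arrangement has the same linear dependences as the characters $\chi_e$, with $e_0$ corresponding to the hyperplane at infinity. By Lemma~\ref{lem:pieces}(3) and the Orlik--Solomon presentation, $K$ is generated by $H^1(T)$ and the elements $\partial\omega_C$, where $C\subseteq\E\cup\{e_0\}$ is dependent.

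For such a set $C$ the functions $\chi_e$, $e\in C$, are algebraically dependent. So the form $\omega_C$ vanishes, and $\omega_C\in I$. For the same reason $\omega_e\cdot\dlog\chi_e\in I$, and applying $\partial$ gives $\dlog\chi_e\in\partial I$. These classes span $H^1(T)$, which proves the claim.

Now let $\xi\in\Lambda$ have zero residue. Then $\partial\xi\in K$, so $\partial\xi=\partial\eta$ for some $\eta\in I$. Thus $\xi-\eta\in\Lambda_0$, and the class of $\xi$ lies in $\A(X)$. Conversely, classes from $X$ have zero residue.
\end{proof}

\begin{theorem}\label{thm:dlog}
We have $\A(\M_{D_n})=H^*(\M_{D_n})^\Gamma$, and the Hilbert series of this algebra is
\[
(1+2t)\bigl(1+(n+1)t\bigr)^{n-1}-t(1+nt)^{n-1}+\sum_{d=2}^{n-1}P_{n,d}(t).
\]
For $0\leq k\leq n$, the $\dlog$ forms span $H^k(\M_{D_n})$ if and only if $k\leq3$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:gysin} and~\ref{lem:res} and Proposition~\ref{prop:U},
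\[
\A(X)=\A(U)\cap H^*(X)=H^*(X)^\Gamma.
\]
The same results give the Hilbert series. It differs from the Poincar\'e polynomial by $\sum_{d\geq3}(\varphi(d)-1)P_{n,d}(t)$. This sum is divisible by $t^4$, and has positive coefficients in degrees $4,\dots,n$.
\end{proof}

In particular, the numbers of independent $2$-forms and $3$-forms, which were the subject of a conjecture in \cite{HWZZ23}, are the numbers $b_2$ and $b_3$ of Corollary~\ref{cor:low}.

\begin{example}
(Type $D_4$) Here $P_{4,3}(t)=t^4$. The corresponding hypersurfaces are $z_2=\lambda z_1$, $z_3=\lambda z_2$, $z_4=\lambda z_3$ and $z_4=z_1$. On $U$'s ambient torus they meet in three points, over the three cube roots of unity. The two points with $\lambda\neq1$ contribute two classes to $H^4$, and complex conjugation exchanges them. Thus $b_4=208$, while there are only $207$ independent $\dlog$ forms of degree $4$.
\end{example}

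\section{Application to the scattering equations}\label{sec:app}

\subsection{The number of solutions}
Let $\nu_n$ be the number of critical points of $\prod u_\gamma^{s_\gamma}$ on $\M_{D_n}$ for general exponents. The $u_\gamma$ embed $\M_{D_n}$ as a smooth closed subvariety of a torus. By a theorem of Huh \cite[Theorem 1]{Huh13}, the critical points are then nondegenerate, and $\nu_n=(-1)^n\chi(\M_{D_n})$.

Put $m_{n,d}:=(-1)^nE_{n,d}(0)$. By \eqref{eq:Delta} and \eqref{eq:W},
\[
m_{n,d}=n^{n-1}+(-1)^n\,\frac{n!}{d}\,[x^n]\log F_d(x).
\]
Setting $t=-1$ in Theorem~\ref{thm:coh} gives the following.

\begin{theorem}\label{thm:euler}
The scattering equations of type $D_n$ have
\[
\nu_n=n^{n-1}-(n-1)^{n-1}+\sum_{d=2}^{n-1}\varphi(d)\,m_{n,d}
\]
solutions.
\end{theorem}

\subsection{Asymptotics}
The main contribution comes from the orders $d$ of size about $\sqrt n$. It is governed by Kolmogorov's function
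\[
\kappa(x):=2\sum_{j\geq1}(-1)^{j-1}\exp(-2j^2x^2).
\]

\begin{lemma}\label{lem:limit}
\begin{enumerate}
\item $0\leq m_{n,d}\leq n^{n-1}$ for all $d\geq2$.
\item For each $\varepsilon>0$ there is a constant $c_\varepsilon$ such that $m_{n,d}\leq c_\varepsilon n^{n-1}\exp(-d^2/8n)$ whenever $d\geq\varepsilon\sqrt n$.
\item If $n\to\infty$ and $d/\sqrt n\to x>0$, then $m_{n,d}/n^{n-1}\to\kappa(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The lower bound in (1) follows from Lemma~\ref{lem:layers}. For the upper bound, note that $n^{n-1}-m_{n,d}=(-1)^{n-1}C_{n,d}(0)$. Let $\zeta$ have order $d$, and consider the hypersurfaces $z_j=\zeta^gz_i$ in the torus $\{\lambda=\zeta\}$ of dimension $n-1$. Then $C_{n,d}(0)$ is the sum of the M\"obius numbers of the zero-dimensional layers of this arrangement. Each of these has sign $(-1)^{n-1}$, which proves (1).

Define
\[
\alpha_k:=\frac{d(k+d)^{k-1}\exp(-k-d)}{k!}\quad(k\geq0),\qquad
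\beta_k:=\frac{d(k-d)^{k-1}\exp(d-k)}{k!}\quad(k>d),
\]
and $\beta_k:=0$ for $k\leq d$. Substitute $x=-y\exp(-1)$ in \eqref{eq:W}. Then
\[
F_d\exp(-dW)=1+R(y),\qquad R(y):=\Bigl(\sum_k\alpha_ky^k\Bigr)\Bigl(\sum_k\beta_ky^k\Bigr).
\]
With $\rho_j:=[y^n]R(y)^j$, we therefore have
\begin{equation}\label{eq:rho}
m_{n,d}=\frac{n!\exp(n)}{d}\sum_{j\geq1}\frac{(-1)^{j-1}}{j}\rho_j .
\end{equation}
Here $\rho_j=0$ unless $j(d+1)\leq n$.

For $k\geq1$ and $h>0$, Stirling's inequality gives
\[
\frac{h^k\exp(-h)}{k!}\leq k^{-1/2}\exp\Bigl(-\frac{(k-h)^2}{2\max(k,h)}\Bigr).
\]
Assign to $\alpha_k$ the size $m=k+d$, and to $\beta_k$ the size $m=k$. Then each is at most
\begin{equation}\label{eq:bound}
c_0\,d\,m^{-3/2}\exp(-d^2/4m)
\end{equation}
for an absolute constant $c_0$. This is immediate if $d\leq m/2$. If $d>m/2$, the spare factor $\exp(-d^2/4m)\leq\exp(-m/16)$ absorbs the powers of $m$. The case $\alpha_0=\exp(-d)$ is clear.

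Each term of $\rho_j$ is a product of $2j$ factors, whose sizes $m_i$ add up to $n+jd\leq2n$. By the Cauchy--Schwarz inequality, $\sum_id^2/8m_i\geq j^2d^2/4n$. One of the sizes is at least $n/2j$. The sums $\sum_md\,m^{-3/2}\exp(-d^2/8m)$ over the other sizes are bounded independently of $d$. Hence, for an absolute constant $c$,
\begin{equation}\label{eq:dom}
\rho_j\leq c^j\,d\,n^{-3/2}\exp(-j^2d^2/4n).
\end{equation}
Since $n!\exp(n)\sim\sqrt{2\pi}\,n^{3/2}n^{n-1}$, part (2) follows from \eqref{eq:rho} and \eqref{eq:dom}.

For (3), put $f_x(t):=x(2\pi t^3)^{-1/2}\exp(-x^2/2t)$ for $t>0$. Its Laplace transform is $\exp(-x\sqrt{2s})$, so $f_x*f_{x'}=f_{x+x'}$. If $d/\sqrt n\to x$ and $k/n\to t>0$, then $n\alpha_k$ and $n\beta_k$ tend to $f_x(t)$ by Stirling's formula. They are bounded uniformly in $k$ by \eqref{eq:bound}. Viewing $n\rho_j$ as a Riemann sum over a simplex, we obtain
\[
n\rho_j\longrightarrow f_{2jx}(1)=\frac{2jx}{\sqrt{2\pi}}\exp(-2j^2x^2).
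\]
By \eqref{eq:dom}, we may pass to the limit term by term in \eqref{eq:rho}. This proves (3).
\end{proof}

\begin{theorem}\label{thm:asym}
We have $\nu_n\sim n^n/4$ as $n\to\infty$.
\end{theorem}

\begin{proof}
We divide the formula of Theorem~\ref{thm:euler} by $n^n$. The first two terms tend to zero. By Lemma~\ref{lem:limit}(1), the terms with $d<\varepsilon\sqrt n$ contribute at most $\varepsilon^2$.

The convergence in part (3) of the lemma is uniform on compact subsets of $(0,\infty)$, since it holds along every sequence. Part (2) controls the tail. Using $\sum_{d\leq y}\varphi(d)\sim3y^2/\pi^2$ and letting $\varepsilon\to0$, we find
\[
\lim_{n\to\infty}\frac{\nu_n}{n^n}=\frac6{\pi^2}\int_0^\infty x\,\kappa(x)\,dx=\frac6{\pi^2}\sum_{j\geq1}\frac{(-1)^{j-1}}{2j^2}=\frac14 .\qedhere
\]
\end{proof}

\section{Comparison with type $A$}\label{sec:typeA}

The space $\M_{0,n+3}$ is aspherical, and its cohomology is generated in degree one. We finish by examining these two properties in the other simply laced types.

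\subsection{Generation in degree one}
We use the partial compactification $\widetilde{\M}_\Phi$ of \cite[\S3]{AHL21}, which is defined by \eqref{eq:u} with zero values allowed. It is a smooth affine variety. For each vertex of $\Phi$ there is a $\gamma$ such that the locus where $u_\gamma$ alone vanishes is isomorphic to $\M_{\Phi'}$. Here $\Phi'$ is obtained from $\Phi$ by deleting that vertex.

\begin{theorem}\label{thm:ADE}
Let $\Phi$ be connected and simply laced. Then $H^*(\M_\Phi)$ is generated in degree one if and only if $\Phi$ is of type $A$.
\end{theorem}

\begin{proof}
In type $A$ the space is the complement of a hyperplane arrangement. Type $D_n$, $n\geq4$, is covered by Theorem~\ref{thm:dlog}.

Let $\Phi=E_r$, and choose $\gamma$ with $\Phi'=D_{r-1}$. Let $V\subset\widetilde{\M}_\Phi$ be the open set on which all $u_\omega$ with $\omega\neq\gamma$ are nonzero. It is affine of dimension $r$, so $H^{r+1}(V)=0$. The Gysin sequence then shows that $\Res:H^r(\M_\Phi)\to H^{r-1}(\M_{\Phi'})$ is surjective.

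Every class in $H^1(\M_\Phi)$ is the sum of a class from $V$ and a multiple of $\dlog u_\gamma$. Hence $\Res$ maps $\A^r(\M_\Phi)$ into $\A^{r-1}(\M_{\Phi'})$. The latter is a proper subspace of $H^{r-1}(\M_{\Phi'})$ by Theorem~\ref{thm:dlog}. Therefore $\A^r(\M_\Phi)\neq H^r(\M_\Phi)$.
\end{proof}

\subsection{Asphericity}

\begin{proposition}
For $n\geq6$ the group $\pi_1(\M_{D_n})$ contains $\Z^{n+1}$, and $\M_{D_n}$ is not aspherical.
\end{proposition}

\begin{proof}
Consider the compact torus $K\subset T$ of real dimension $n-5$ given by
\[
\lambda=-1,\qquad z=(1:-1:1:b:-b:b:z_7:\dots:z_n),\qquad |b|=2,\quad|z_k|=k .
\]
It meets exactly six of the hypersurfaces, and lies in each of them. They correspond to the edges $(1,2,1)$, $(2,3,1)$, $(1,3,0)$ and $(4,5,1)$, $(5,6,1)$, $(4,6,0)$.

These edges form two disjoint cycles of gain $2$. So their characters have rank $5$, and any five of them are independent. A small transversal slice therefore meets $U$ in the complement of six central hyperplanes in general position in a ball of $\C^5$. This complement has fundamental group $\Z^6$ \cite{Hat75}.

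Rotating $b$ and the $z_k$ preserves the six characters. We thus obtain a homomorphism $\Z^6\times\Z^{n-5}\to\pi_1(X)$. The classes in $H^1(T)$ vanish on the first factor and detect the second. The six classes $\omega_e-\omega_0$ detect the first. So the homomorphism is injective.

An affine variety of dimension $n$ has the homotopy type of a CW complex of dimension at most $n$. If $X$ were aspherical, its fundamental group would have cohomological dimension at most $n$, and could not contain $\Z^{n+1}$.
\end{proof}

We do not know whether $\M_{D_4}$ and $\M_{D_5}$ are aspherical.

\appendix
\section{Values in low rank}\label{sec:tab}

The entries below are obtained by expanding the formulas above, and are not used in any proof. The Euler characteristics agree with the numerical counts of saddle points in \cite{HWZZ23}.

\begin{table}[h]
\begin{tabular}{c|cccc}\hline
 & $E_{n,2}$ & $E_{n,3}$ & $E_{n,4}$ & $E_{n,5}$\\ \hline
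$D_4$ & $-4(s-4)$ & $1$ & & \\
$D_5$ & $-10(s-5)^2+9$ & $5s-31$ & $-1$ & \\
$D_6$ & $-20(s-6)^3+64(s-6)$ & $15s^2-216s+756$ & $-6s+56$ & $1$\\ \hline
\end{tabular}
\medskip
\caption{The polynomials $E_{n,d}(s)$}
\end{table}

\begin{table}[h]
\begin{tabular}{c|cccccc}\hline
 & $b_1$ & $b_2$ & $b_3$ & $b_4$ & $b_5$ & $b_6$\\ \hline
$D_4$ & 16 & 93 & 231 & 208 (207) & & \\
$D_5$ & 25 & 244 & 1156 & 2654 (2649) & 2392 (2355) & \\
$D_6$ & 36 & 530 & 4070 & 17155 (17140) & 37717 (37465) & 34352 (33300)\\ \hline
\end{tabular}
\medskip
\caption{Betti numbers, with the number of independent $\dlog$ forms in brackets where it differs}
\end{table}

\begin{table}[h]
\begin{tabular}{c|cccccc}\hline
$n$ & 3 & 4 & 5 & 6 & 7 & 8\\ \hline
$\nu_n$ & 6 & 55 & 674 & 10215 & 183256 & 3787655\\
real components & 60 & 547 & 6388 & 91225 & 1541060 & 30056071\\ \hline
\end{tabular}
\medskip
\caption{Solutions of the scattering equations, and components of $\M_{D_n}(\R)$}
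\end{table}

\end{document}
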